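\documentclass[notitlepage]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\epsilon}
\newcommand{\pp}{\varphi\varphi^{\top}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\con}{\leftrightarrow}
\newcommand{\ncon}{\nleftrightarrow}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}

\title{The Critical Window for Percolation on High-dimensional Product Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be the Cartesian product of $t$ connected graphs of bounded order, with average degree $d$. A component of linear order appears in the percolated graph $G_p$ around $p=\frac1d$. Diskin, Erde, Kang and Krivelevich found that, if the base graphs are irregular, there can be polynomially large components well below this point, in contrast with the Erd\H{o}s--R\'enyi random graph.

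We show that every such product, regular or not, nevertheless has an Erd\H{o}s--R\'enyi critical window. It lies near the inverse of the spectral radius and has relative width $\|\ph\|_3^2$, where $\ph$ is an explicit perturbation of the Perron vector of $G$. Inside the window, the rescaled $\ph$-weights of the components converge to Aldous's Brownian excursion lengths. Under an essentially optimal condition, which holds for all products of regular graphs and all powers of stars, the same is true of the orders of the components, with $\|\ph\|_1/\|\ph\|_3$ in place of $|G|^{2/3}$. Finally, we determine the exponential order of the largest weight in the barely supercritical regime. For powers of an irregular graph its growth is not mean-field: the growth exponent varies continuously from $1$ to infinity.
\end{abstract}

\section{Introduction and main results}

The study of percolation goes back to Broadbent and Hammersley \cite{BH}. Given a \emph{host graph} $G$ and $p\in[0,1]$, we write $G_p$ for the random subgraph in which the edges of $G$ appear independently with probability $p$, and $L_1,L_2,\ldots$ for its components, from largest to smallest. For $G=K_n$ this is the random graph $G(n,p)$. Erd\H{o}s and R\'enyi \cite{ER} proved that its largest component jumps from logarithmic to linear order around $p=\frac1n$. By work of Bollob\'as \cite{B} and \L{}uczak \cite{Lu}, the jump takes place in a \emph{critical window} of relative width $n^{-1/3}$, and Aldous \cite{A} described what happens inside it. For $\kappa\in\mathbb R$, consider a Brownian motion with drift $\kappa-s$ at time $s$, and let $\zeta(\kappa)$ be the decreasing sequence of the lengths of its excursions above its running minimum.

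\begin{thm}[\cite{A}]\label{t:gnp}
Let $\kappa\in\mathbb R$ and $p=(1+\kappa n^{-1/3})/n$. Then, in $G(n,p)$, the sequence $n^{-2/3}(|L_1|,|L_2|,\ldots)$ converges in distribution to $\zeta(\kappa)$ in $\ell^2$.
\end{thm}

Such a description is much harder to obtain when the host graph has a non-trivial geometry. For the hypercube $Q^t$, the phase transition was established by Ajtai, Koml\'os and Szemer\'edi \cite{AKS} and by Bollob\'as, Kohayakawa and \L{}uczak \cite{BKL}. The window was identified by Borgs, Chayes, van der Hofstad, Slade and Spencer \cite{BCHSS} and by van der Hofstad and Nachmias \cite{HN}. The scaling limit is due to Blanc-Renaudie, Broutin and Nachmias \cite{BBN}.

\begin{thm}[\cite{BBN}]\label{t:cube}
For every $\kappa\in\mathbb R$ there is $p=p(\kappa,t)$ such that, in $Q^t_p$, the sequence $2^{-2t/3}(|L_1|,|L_2|,\ldots)$ converges in distribution to $\zeta(\kappa)$ in $\ell^2$.
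\end{thm}

They also prove convergence of the components as metric spaces. Their results, like those of \cite{HN}, extend to a class of vertex-transitive graphs.

The hypercube is the simplest Cartesian product $G=\square_{i=1}^tG^{(i)}$. The vertex set of such a product is $\prod_iV(G^{(i)})$, and two vertices are adjacent if they differ in exactly one coordinate $i$, in which they form an edge of the \emph{base graph} $G^{(i)}$. Throughout the paper, \emph{$G$ is a product of $t$ connected graphs, each with between $2$ and $C$ vertices}, where $C$ is a constant and $t\to\infty$. We write $d$ for its average degree, and \textbf{whp} for `with probability tending to one'. Percolation on these graphs was studied by Lichev \cite{Li} and by Diskin, Erde, Kang and Krivelevich \cite{DEKK1,DEKK2}.

\begin{thm}[\cite{Li,DEKK2}]\label{t:known}
Let $\eps>0$ be a small constant. Then \textbf{whp} the following hold.
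\begin{enumerate}[(a)]
\item If $p=\frac{1-\eps}{d}$, then $|L_1|\le e^{-\Omega(t)}|G|$.
\item If $p=\frac{1+\eps}{d}$, then $|L_1|=(y+o(1))|G|$ and $|L_2|=o(|G|)$, where $y>0$ solves $y=1-e^{-(1+\eps)y}$.
\item If every base graph is a star with $s$ leaves, $s$ is large, and $p=\frac ct$ with $c>\frac13$, then $|L_1|\ge|G|^{1-s^{-1/6}}$.
\end{enumerate}
\end{thm}

For regular base graphs, all components other than the giant have logarithmic order on both sides of $\frac1d$ \cite{DEKK1}, as in $G(n,p)$. In part (c), however, $\frac1d>\frac1{2t}$, so very large components are already present in what appears to be the subcritical regime. The authors of \cite{DEKK2} ask how the component structure of this example develops as $p$ increases, and more generally when the phase transition in a product graph has a precise description like that of $G(n,p)$.

A natural candidate for the critical point of an irregular graph is $\frac1\lambda$, where $\lambda$ is the largest eigenvalue of its adjacency matrix. This is correct for dense graphs \cite{BBCR}. For arbitrary graphs, Christoph, Morawski and Wigderson \cite{CMW} recently showed that there is typically a component of order $\Omega(\lambda)$ above $\frac1\lambda$, while all components have order $O(\sqrt{|G|})$ below it. In our setting $\lambda=\Theta(\log|G|)$, so these bounds do not separate the two regimes.

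We show that every product graph has a critical window near $\frac1\lambda$, with the same limit as in Theorem \ref{t:gnp}. Let $A$ be the adjacency matrix of $G$ and $D$ the diagonal matrix of its degrees. Let $\mu$ be the largest eigenvalue of
\[
B\coloneqq A-\lambda^{-1}D,
\]
and let $\ph$ be the corresponding positive eigenvector with $\|\ph\|_2=1$. Up to a bounded factor, $\ph$ is the tensor product of the Perron vectors of the base graphs. Set
\[
b\coloneqq\|\ph\|_3^2\qquad\text{and}\qquad N\coloneqq\frac{\|\ph\|_1}{\|\ph\|_3}.
\]
The \emph{weight} of a component $K$ is $\ph(K)=\sum_{v\in K}\ph(v)$. We denote the weights of the components of $G_p$ by $W_1\ge W_2\ge\cdots$.

\begin{thm}\label{t:window}
There exists $p_c=p_c(G)$ with
\[
p_c=\frac{1+o(t^{-3/2})}{\mu}=\frac{1+O(1/t)}{\lambda}
\]
such that, for every fixed $\kappa\in\mathbb R$ and $p=(1+\kappa b)p_c$, the sequence $\|\ph\|_3\cdot(W_1,W_2,\ldots)$ converges in distribution to $\zeta(\kappa)$ in $\ell^2$.
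\end{thm}

Under one further condition, the same holds for the numbers of vertices.

\begin{thm}\label{t:orders}
Suppose that $t^{3/2}|G|=o(N^2)$. Then, for every fixed $\kappa\in\mathbb R$ and $p=(1+\kappa b)p_c$, the sequence $N^{-1}(|L_1|,|L_2|,\ldots)$ converges in distribution to $\zeta(\kappa)$ in $\ell^2$.
\end{thm}

The condition is optimal up to the factor $t^{3/2}$. Indeed, \textbf{whp} $G_p$ has $\Omega(|G|)$ isolated vertices, so the sequence is not tight in $\ell^2$ unless $|G|=o(N^2)$. In particular, for the powers of a fixed graph $H$ with Perron vector $\psi$, the conclusion of Theorem \ref{t:orders} holds if and only if $\|\psi\|_1^2>|H|\cdot\|\psi\|_3^2$.

If the base graphs are regular, then $b=|G|^{-1/3}$ and $N=|G|^{2/3}$. Thus Theorem \ref{t:cube} extends to all products of regular graphs of bounded order, whether or not they are transitive. For the powers of an irregular graph, $p_c$ is smaller than $\frac1d$ by a constant factor, and by H\"older's inequality the exponent $\frac23$ is replaced by a strictly smaller one. For the star with $s$ leaves we obtain
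\[
p_c=\frac{1+O(1/t)}{t\sqrt s},\qquad
b=\Theta\Big(2^{-t}\big(1+s^{-1/2}\big)^{2t/3}\Big),\qquad
N=\Theta\Big(s^{t/2}\big(1+s^{-1/2}\big)^{2t/3}\Big),
\]
and Theorem \ref{t:orders} applies because $s(1+s^{-1/2})^{4/3}>s+1$. So the probabilities in Theorem \ref{t:known}(c) are in fact supercritical. The case $s=2$ is the grid $\{0,1,2\}^t$, whose critical components have order about $|G|^{0.640}$, in a window of relative width about $|G|^{-0.306}$.

Above the window, irregular products no longer follow $G(n,p)$. Let $\sigma_q\coloneqq\sum_v\ph(v)^q$ and
\[
a(\eps)\coloneqq\sup_{0<\alpha\le1}\left(\frac{\eps}{\sigma_{2+\alpha}}\right)^{1/\alpha}.
\]

\begin{thm}\label{t:growth}
Let $\gamma>0$ be a constant, let $b\le\eps\le e^{-\gamma t}$ and let $p=(1+\eps)p_c$. Then \textbf{whp} $W_1=e^{o(t)}a(\eps)$.
\end{thm}

For regular base graphs the supremum is attained at $\alpha=1$, and we obtain the mean-field law $|L_1|=e^{o(t)}\eps|G|$. Now let $G$ be a power of an irregular graph, and let $\mathcal D(\alpha)$ be the relative entropy of the distribution $\ph^{2+\alpha}/\sigma_{2+\alpha}$ with respect to $\ph^2$. This is strictly increasing and of order $\alpha^2t$, and the derivative of $\alpha^{-1}\log(\eps/\sigma_{2+\alpha})$ is $\alpha^{-2}(\log\frac1\eps-\mathcal D(\alpha))$. Hence $a(\eps)$ is linear in $\eps$ only up to the exponentially small value $e^{-\mathcal D(1)}$. Beyond it, the growth exponent $\mathrm d\log a/\mathrm d\log\eps$ equals $1/\alpha$, where $\mathcal D(\alpha)=\log\frac1\eps$, and every value in $(1,\infty)$ occurs.

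Let us comment on the proofs. Following \cite{BBSW} and especially \cite{BBN}, we expose a barely subcritical graph and compare the way its components merge with Aldous's multiplicative random graph. Bounding connection probabilities by non-backtracking walks is an idea from \cite{HN}, and such walks are known to predict thresholds in irregular networks \cite{KNZ}. Weighting components by an eigenvector also appears in \cite{CMW}. The main difficulty is that $G$ has no symmetry: $\ph$ varies by exponential factors, and at $p_c$ some parts of $G$ are locally supercritical while others are locally subcritical. Our key step is to show that, even inside the window, the expected weight of the component of $v$ is asymptotically proportional to $\ph(v)$ for \emph{every} vertex $v$. The proof does not use the lace expansion.

The paper is organised as follows. Section \ref{s:prelim} contains notation and standard tools. In Section \ref{s:two} we estimate connection probabilities, and in Section \ref{s:sub} we study the components just below the window. We prove Theorems \ref{t:window} and \ref{t:orders} in Section \ref{s:window}, and Theorem \ref{t:growth} in Section \ref{s:super}. Section \ref{s:disc} lists some open questions.

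\section{Preliminaries}\label{s:prelim}

We treat functions on $V(G)$ as column vectors and write $f(U)=\sum_{v\in U}f(v)$. Inequalities and asymptotic estimates for vectors and matrices hold entrywise, uniformly over the entries. We write $\|M\|$ for the operator norm and $\|M\|_F$ for the Frobenius norm. Implicit constants, and the small constants $c>0$, may depend on $C$, $\kappa$ and $\gamma$, and $t$ is always large. Note that $\sigma_3=b^{3/2}$.

Let $K_v$ be the component of $v$ in $G_p$ and let $Y_v=\ph(K_v)$. We write $u\con v$ if $K_u=K_v$. Sums over $K$ run over the components of $G_p$, and sums over $K\ne K'$ over ordered pairs of components. The number of edges of $G$ between $K$ and $K'$ is $e(K,K')$. Define
\[
T(u,v)=\PP[u\con v],\qquad F=T\ph,\qquad \chi=\ip{\ph}{F},\qquad X_q=\E\sum_K\ph(K)^q.
\]
Thus $F(v)=\E Y_v$ and $\chi=X_2$. All these quantities are continuous in $p$, and $\chi=\chi(p)$ is increasing.

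\subsection{The BFS algorithm}\label{s:bfs}

Let $\omega_{uv}$ be the indicator that $uv\in E(G_p)$, in which case we call $uv$ \emph{open}. We explore $K_x$ by Breadth First Search. Initially only $x$ is discovered. We process the discovered vertices $u$ in turn, and query one by one the edges $uv$ for which $v$ is undiscovered. If $uv$ is open, then $v$ becomes discovered. The event that $uv$ is \emph{queried from $u$} does not depend on $\omega_{uv}$, has probability at most $T(x,u)$, and occurs whenever $u\in K_x$ and $v\notin K_x$.

\subsection{Preliminary lemmas}

We use the BK inequality \cite{BK}: the probability that increasing events occur disjointly is at most the product of their probabilities. It implies the tree-graph bounds of Aizenman and Newman \cite{AN}, which we need in the form
\begin{equation}\label{e:tree}
\E[Y_u\one_{u\con v}]\le\sum_xT(u,x)F(x)T(x,v),\qquad X_3\le\sum_xF(x)^3,\qquad X_4\le3\ip{F^2}{TF^2},
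\end{equation}
where $F^2$ is the entrywise square. Given $K_u$, the rest of $G_p$ is a percolation on $G-K_u$. Hence, if $f,g$ are non-negative functions of vertex sets and $g$ is increasing, then
\begin{equation}\label{e:neg}
\E[f(K_u)g(K_v)\one_{u\ncon v}]\le\E f(K_u)\cdot\E g(K_v).
\end{equation}
Summing this against $\ph(u)\ph(v)$ shows that, if $f(y)/y$ is non-negative and increasing, then
\begin{equation}\label{e:var}
\E\sum_{K\ne K'}f(\ph(K))f(\ph(K'))\le\Big(\E\sum_Kf(\ph(K))\Big)^2,\qquad
\Var\sum_Kf(\ph(K))\le\E\sum_Kf(\ph(K))^2.
\end{equation}
For any $f$, Russo's formula reads
\begin{equation}\label{e:russo}
\frac{\mathrm d}{\mathrm dp}\E\sum_Kf(\ph(K))=\frac1{2(1-p)}\sum_{u,v}A(u,v)\,\E\big[\big(f(Y_u+Y_v)-f(Y_u)-f(Y_v)\big)\one_{u\ncon v}\big].
\end{equation}

Let $x=(x_i)$ be a finite sequence of positive \emph{masses}, and let $M$ be a symmetric non-negative matrix with zero diagonal. Let $\Gamma(M)$ be the random graph in which each edge $ij$ appears independently with probability $1-e^{-M(i,j)}$. Let $\bW(M)$ be the decreasing sequence of the total masses of its components. Given $q>0$, let $M^\times(i,j)=qx_ix_j$ for $i\ne j$.

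\begin{thm}[{\cite[Proposition 4 and Lemma 25]{A}}]\label{t:aldous}
Suppose that $x$ and $q$ vary so that
\[
\|x\|_2\to0,\qquad \frac{\|x\|_3^3}{\|x\|_2^6}\to1,\qquad\frac{\|x\|_\infty}{\|x\|_2^2}\to0,\qquad q-\frac1{\|x\|_2^2}\to\kappa.
\]
Then $\bW(M^\times)$ converges in distribution to $\zeta(\kappa)$ in $\ell^2$. Moreover, $\E\|\zeta(\kappa)\|_2^2<\infty$.
\end{thm}

If $w,w'$ are decreasing non-negative sequences and the partial sums of $w'$ dominate those of $w$, then summation by parts gives $\ip{w}{w'-w}\ge0$, that is,
\begin{equation}\label{e:merge}
\|w'-w\|_2^2\le\|w'\|_2^2-\|w\|_2^2.
\end{equation}
This applies when $w'$ arises from $w$ by merging components or adding mass.

The remaining tools are needed only for Theorem \ref{t:growth}. The first is Simonovits's supersaturation theorem for even cycles; see \cite{MS} for a proof.

\begin{thm}[\cite{MS}]\label{t:cycles}
For fixed even $k\ge4$, a simple graph with $n$ vertices and $Y$ cycles of length $k$ has $O_k\big(n^{1+2/k}+nY^{1/k}\big)$ edges.
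\end{thm}

The second is a form of the sampling lemma of Karger, Klein and Tarjan.

\begin{lemma}[\cite{KKT}]\label{l:kkt}
Percolate an $n$-vertex multigraph with probability $s$. The expected number of its edges whose ends lie in different components is at most $n/s$.
\end{lemma}
\begin{proof}
Expose the edges one by one. Each edge whose ends are in different components when it is exposed reduces the number of components with probability $s$, and there are at most $n$ reductions.
\end{proof}

The third is Hutchcroft's universal tightness theorem. For percolation on any finite graph with arbitrary edge probabilities, let $Z$ be the largest intersection of a component with a given non-empty set. By \cite[Theorem 2.2]{H}, there is $z_*>0$ such that $\PP[Z\ge yz_*]\le e^{-y/9}$ and $\PP[Z<z_*/y]\le27/y$ for all $y\ge1$. Attach $\lceil\ph(v)/\min\ph\rceil$ leaves to each vertex $v$ by edges which are always open, and apply this to the set of leaves. We obtain, for every $p$, a number $w_*>0$ with
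\begin{equation}\label{e:tight}
\PP[W_1\ge yw_*]\le e^{-y/9}\quad\text{and}\quad\PP[W_1<w_*/y]\le54/y\qquad\text{for all }y\ge1.
\end{equation}

\section{Connection probabilities}\label{s:two}

Our aim in this section is to bound $T$ by the sum of a local term and a term of rank one. We first collect some facts about $\ph$. We have $\lambda=\Theta(t)$ and $\mu=\lambda-O(1)$. The matrix $B$ is the sum of the matrices $B^{(i)}=A^{(i)}-\lambda^{-1}D^{(i)}$ of the base graphs, each acting on its own coordinate. So $\ph$ is the tensor product of their top eigenvectors $\ph^{(i)}$. There are finitely many possible base graphs, and $B^{(i)}$ is an $O(1/t)$ perturbation of $A^{(i)}$. Hence $B^{(i)}$ has spectral gap $\Omega(1)$, and $\ph^{(i)}$ has at least two entries, all of order $\Theta(1)$. Consequently $\ph(u)=O(\ph(v))$ for adjacent $u,v$, and
\begin{equation}\label{e:phi}
A\ph=(\lambda+O(1))\ph,\qquad\min\ph\ge e^{-O(t)},\qquad b\le e^{-ct},\qquad\|\ph\|_\infty^2\le e^{-ct}b.
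\end{equation}

For the rest of the paper we fix
\[
\eta=t^{-3/2},\qquad\xi=t^{-1/3},\qquad\delta=\xi^{1/3},\qquad z=\frac{1-\eta}{\mu}.
\]
Let $A_k(u,v)$ be the number of non-backtracking walks of length $k$ from $u$ to $v$, and let $R=\sum_{k\ge0}z^kA_k$.

\begin{lemma}\label{l:kernel}
The series $R$ converges, and there are symmetric non-negative matrices $Q$ and $S$ such that
\begin{enumerate}[(a)]
\item $\eta R\ph=(1+O(\xi))\ph$, \ $(1-\xi)\pp\le\eta R\le Q+(1+\xi)\pp$ \ and \ $Q\ph\le\xi\ph$;
\item $S\ge\sum_{j\ge0}(2Q)^jR$, \ $S\ph=(1+O(\xi))\eta^{-1}\ph$ \ and \ $\|S\|\le2\eta^{-1}$;
\item if $u$ and $v$ differ in exactly $j\in\{1,2\}$ coordinates, then
\[
\sum_{x,y}S(u,x)\ph(x)S(x,y)\ph(y)S(y,v)=O(t^{-j})\ph(u)\ph(v).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P_s=\exp(s(B-\mu I))$. This matrix is symmetric and non-negative, with $P_s\ph=\ph$ and $\|P_s\|=1$. It is the tensor product of the corresponding matrices $P^{(i)}_s$ of the base graphs. By their spectral gaps, $P_s=(1+O(1/t))\pp$ for all $s\ge\tau\coloneqq\log^2t$.

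We have $A_2=A^2-D$ and $A_{k+1}=AA_k-(D-I)A_{k-1}$ for $k\ge2$. This gives the classical identity $H(y)\sum_ky^kA_k=(1-y^2)I$ for small $y$ (see \cite{Ba}), where
\[
H(y)=I-yA+y^2(D-I)=(1-y\mu)I+y(\mu I-B)+\big(y(y-\lambda^{-1})D-y^2I\big).
\]
For $0\le y\le z$ we have $1-y\mu=\eta+(z-y)\mu$, while the last bracket is diagonal with entries $O(z-y+t^{-2})$. Thus $H(y)\ph>0$. As the off-diagonal entries of $H(y)$ are non-positive, $H(y)$ has a non-negative inverse. By Pringsheim's theorem the series converges at $z$, and $R=(1-z^2)H(z)^{-1}$.

Choose $\eta_\pm=\eta\pm O(t^{-2})$ so that $H_-\le H(z)\le H_+$, where $H_\pm=\eta_\pm I+z(\mu I-B)$. Then
\[
H_\pm^{-1}=\frac1z\int_0^\infty e^{-\eta_\pm s/z}P_s\,\mathrm ds,\qquad\text{and}\qquad(1-z^2)H_+^{-1}\le R\le H_-^{-1}
\]
by the resolvent identity. Set $Q=\frac\eta z\int_0^\tau P_s\,\mathrm ds$ and $S=\sum_{j\ge0}(2Q)^jH_-^{-1}$. Since $\eta_\pm/\eta=1+o(\xi)$ and $\eta\tau/z=o(\xi)$, parts (a) and (b) follow on splitting the integrals at $\tau$.

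For (c), the semigroup property gives $S=\int_0^\infty\varrho(s)P_s\,\mathrm ds$, where $\varrho$ is the convolution of $z^{-1}e^{-\eta_-s/z}$ with a measure of mass $1+o(1)$. So $\varrho=O(t)$ and $\int\varrho\le2\eta^{-1}$. The numbers $P^{(i)}_r(x,y)\ph^{(i)}(y)/\ph^{(i)}(x)$ are the transition probabilities of a reversible Markov chain on $G^{(i)}$ whose jump rates along edges are $\Theta(1)$. Run two independent copies, from $u_i$ for time $s_1$ and from $v_i$ for time $s_3$, and call their endpoints $U_i$ and $V_i$. The sum in (c), divided by $\ph(u)\ph(v)$, equals
\[
\iiint\varrho(s_1)\varrho(s_2)\varrho(s_3)\prod_{i=1}^tg_i\;\mathrm ds_1\mathrm ds_2\mathrm ds_3,\qquad\text{where }g_i=\E P^{(i)}_{s_2}(U_i,V_i).
\]
Every transition probability of the chain at time $r$ is at most $1-c\min\{1,r\}$. Hence $\PP[U_i\ne V_i]\ge c\min\{1,s_1+s_3\}$. The diagonal entries of $P_r^{(i)}$ are return probabilities, and $P_r^{(i)}$ is positive definite, so all its entries are at most $1-c\min\{1,r\}$ as well. Its off-diagonal entries are also $O(r)$, and so are at most $1-c$.

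Write $s=s_1+s_2+s_3$. It follows that $g_i\le1-c\min\{1,s\}$ for all $i$, and that $g_i=O(s)$ if $u_i\ne v_i$. The region $s\ge1$ therefore contributes at most $e^{-ct}$. The region $s\le1$ contributes $O(t^3)\iiint s^je^{-cts}\,\mathrm ds_1\mathrm ds_2\mathrm ds_3=O(t^{-j})$.
\end{proof}

For $p\ge z$ define $\theta=\theta(p)$ by $z/p=1-\theta\eta$. If $\theta\le2$, then $pA\ph=(1+O(1/t))\ph$ by \eqref{e:phi}. We use this without further comment.

\begin{lemma}\label{l:upper}
Suppose that $0\le\theta\le2$. Let $U$ contain each vertex $v$ with probability $g_0(v)$, independently of the other vertices and of $G_p$. Let $g(v)=\PP[K_v\cap U\ne\varnothing]$. Then
\[
g\le Sg_0+(1+O(\xi))\,\theta\ip{\ph}{g}\ph.
\]
\end{lemma}

\begin{proof}
An open path from $v$ to $U$ either has fewer than $k$ edges, or consists of $k$ open edges followed by a disjoint connection to $U$. By the BK inequality, $g\le\sum_{j<k}p^jA_jg_0+p^kA_kg$ for every $k\ge0$. Averaging over $k$ with weights $\theta\eta(z/p)^k$ gives $g\le Rg_0+\theta\eta Rg$. (For $\theta=0$ this is the union bound over paths.) By Lemma \ref{l:kernel}(a),
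\[
g\le Rg_0+(1+\xi)\theta\ip\ph g\ph+2Qg.
\]
Iterating this and using $Q\ph\le\xi\ph$ proves the lemma.
\end{proof}

We now prove a matching lower bound for $F$, by comparing the component of a vertex with the components of its neighbours. The two bounds can only be compatible if $\theta\le1+o(1)$, and this will locate the critical point. Let
\[
\mathcal I=\{p\ge z\colon\chi(p)\le t/b\}.
\]

\begin{lemma}\label{l:main}
We have $\chi(z)\le2\eta^{-1}$. For every $p\in\mathcal I$,
\[
\theta+\frac1{\eta\chi}=1+O(\xi),\qquad F=(1+O(\xi))\chi\ph,\qquad T\le S+(1+O(\xi))\chi\pp,
\]
and for every edge $uv$ of $G$,
\begin{equation}\label{e:triangle}
\sum_{x,y}T(u,x)\ph(x)T(x,y)\ph(y)T(y,v)=O\big(t^{-1}+(b\chi)^3\big)\ph(u)\ph(v).
\end{equation}
\end{lemma}

\begin{proof}
Assume that $\theta\le2$, and set $\bar\chi=\eta^{-1}+\theta\chi$. Lemma \ref{l:upper} with $U=\{v\}$, followed by summation against $\ph(v)$, gives
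\begin{equation}\label{e:up}
T(u,v)\le S(u,v)+(1+O(\xi))\theta\ph(u)F(v),\qquad F\le(1+O(\xi))\bar\chi\ph.
\end{equation}
In particular $\chi(z)\le2\eta^{-1}$ and $T\le S+O(\bar\chi)\pp$.

Assume also that $p\in\mathcal I$, so that $b\bar\chi\le3t$. By \eqref{e:phi}, both $\bar\chi\|\ph\|_\infty^2$ and $\bar\chi^2\sigma_3\|\ph\|_\infty$ are at most $e^{-ct}$. Substitute $T\le S+O(\bar\chi)\pp$ into the left side of \eqref{e:triangle}, and use $S(\ph^2)\le t^2\|\ph\|_\infty\ph$. After division by $\ph(u)\ph(v)$, the terms with one, two and three factors of rank one are, respectively,
\begin{equation}\label{e:terms}
O\big(t^4\bar\chi\|\ph\|_\infty^2\big),\qquad O\big(t^2\bar\chi^2\sigma_3\|\ph\|_\infty\big),\qquad O\big(\bar\chi^3\sigma_3^2\big).
\end{equation}
The remaining term is bounded by Lemma \ref{l:kernel}(c). This proves \eqref{e:triangle} with $\bar\chi$ in place of $\chi$. In the same way, if $u,v$ differ in $j\in\{1,2\}$ coordinates, then
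\begin{equation}\label{e:bubble}
\sum_xT(u,x)\ph(x)T(x,v)=O(t^{-j})\ph(u),\qquad T(u,v)=O(t^{-j}).
\end{equation}
Indeed, since $S\ge I$, the terms involving only $S$ are covered by Lemma \ref{l:kernel}(c), and the others by the first two expressions in \eqref{e:terms}.

We turn to the lower bound on $F$. For an edge $wx$, let $f(w,x)$ be the expected weight of the component of $x$ in $G_p-w$. We also allow $w=\varnothing$, meaning that nothing is deleted, so that $f(\varnothing,x)=F(x)$. Let $y,y'$ range over the neighbours of $x$ other than $w$, and let $K'_y$ be the component of $y$ in $G_p-w-x$. By inclusion--exclusion,
\[
f(w,x)\ge\ph(x)+p\sum_y\E\ph(K'_y)-p^2\sum_{y\ne y'}\E[Y_y\one_{y\con y'}].
\]
There are $O(t^2)$ pairs $y\ne y'$, and all but $O(t)$ of them differ in two coordinates. By \eqref{e:tree}, \eqref{e:up} and \eqref{e:bubble}, the last term is $O(\bar\chi t^{-2})\ph(x)$. If $w=\varnothing$ then $\E\ph(K'_y)=f(x,y)$. Otherwise, the BK inequality gives $\E\ph(K'_y)\ge f(x,y)-T(y,w)F(w)$, and $p\sum_yT(y,w)=O(t^{-2})$ by \eqref{e:bubble}. In both cases,
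\[
f(w,x)\ge\ph(x)+p\sum_yf(x,y)-O(\bar\chi t^{-2})\ph(x).
\]
On the other hand, a union bound over all neighbours of $x$ gives $p\sum_yf(x,y)\ge F(x)-O(\bar\chi/t)\ph(x)$. Here the error accounts for $x$ itself and for the omitted neighbour $w$. Writing $p=z+\theta\eta p$, we obtain, for some constant $C'$,
\[
f(w,x)\ge g(x)+z\sum_yf(x,y),\qquad\text{where }g=\ph+\theta\eta F-C'\bar\chi t^{-2}\ph.
\]
Iterating from $w=\varnothing$ produces exactly the non-backtracking walks from $x$. As $f\ge0$, Lemma \ref{l:kernel}(a) yields
\[
F\ge Rg\ge\Big((1-O(\xi))\big(\eta^{-1}+\theta\chi\big)-O(\bar\chi t^{-1/2})\Big)\ph=(1-O(\xi))\bar\chi\ph.
\]
Thus $F=(1+O(\xi))\bar\chi\ph$, and taking the inner product with $\ph$ gives $\chi=(1+O(\xi))\bar\chi$. Together with \eqref{e:up}, this proves all the claims when $\theta\le2$. In particular, the value of $p$ with $\theta=2$ is not in $\mathcal I$. Since $\chi$ is increasing, $\theta\le2$ holds throughout $\mathcal I$.
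\end{proof}

\section{Barely subcritical components}\label{s:sub}

Define $p_0\in\mathcal I$ by $\chi(p_0)=\delta/b$, and let $\mathcal I_0=[z,p_0]$. On this interval the right side of \eqref{e:triangle} is $O(\xi)\ph(u)\ph(v)$. As in \cite{AN}, this means that the components at the two ends of an edge are nearly independent.

\begin{lemma}\label{l:J}
Let $p\in\mathcal I_0$. For every edge $uv$ we have $\E[Y_uY_v\one_{u\ncon v}]=(1+O(\xi))\chi^2\ph(u)\ph(v)$. Moreover, $\chi'(p)=(1+O(\xi))\lambda\chi^2$.
\end{lemma}

\begin{proof}
By \eqref{e:neg}, the expectation is at most $F(u)F(v)$. By the BK inequality, $\E[Y_v\one_{u\ncon v}\mid K_u]\ge F(v)-\sum_{y\in K_u}T(v,y)F(y)$. Multiplying by $Y_u$ and using \eqref{e:tree}, we see that the expectation is at least
\[
F(u)F(v)-\sum_{x,y}T(u,x)F(x)T(x,y)F(y)T(y,v).
\]
Lemma \ref{l:main} now gives the first claim, and \eqref{e:russo} gives the second.
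\end{proof}

To bound moments from below we use the following inequality. It adapts the decision tree argument of O'Donnell and Servedio \cite{OS}. In an irregular graph, the correct constant is obtained by recording the direction in which each edge is queried.

\begin{lemma}\label{l:bessel}
Let $g\ge0$ be increasing, and let $J_g(u,v)=\E\big[Y_u\big(g(Y_u+Y_v)-g(Y_u)\big)\one_{u\ncon v}\big]$. Then
\[
\E\sum_K\ph(K)g(\ph(K))^2\ge p\sum_{u,v}A(u,v)\frac{J_g(u,v)^2}{F(u)}.
\]
\end{lemma}

\begin{proof}
Explore $K_x$ as in Section \ref{s:bfs}. For each ordered edge $(u,v)$, let $Z_{uv}=\omega_{uv}-p$ if $uv$ is queried from $u$, and $Z_{uv}=0$ otherwise. These variables are pairwise orthogonal, since each query is independent of the earlier ones and no edge is queried twice. Also $\E Z_{uv}^2\le pT(x,u)$. Conditioning on all edges other than $uv$ shows that
\[
\E[g(Y_x)Z_{uv}]\ge p\,j_x(u,v),\qquad\text{where }j_x(u,v)=\E\big[\big(g(Y_u+Y_v)-g(Y_u)\big)\one_{x\con u}\one_{u\ncon v}\big].
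\]
By Bessel's inequality, $\E g(Y_x)^2\ge p\sum_{u,v}A(u,v)j_x(u,v)^2/T(x,u)$. Multiply by $\ph(x)$, sum over $x$, and apply the Cauchy--Schwarz inequality, noting that $\sum_x\ph(x)j_x=J_g$ and $\sum_x\ph(x)T(x,u)=F(u)$.
\end{proof}

\begin{lemma}\label{l:moments}
Let $p\in\mathcal I$.
\begin{enumerate}[(a)]
\item If $p\le p_0$, then $X_3=(1+O(\xi))\sigma_3\chi^3$.
\item If $p\ge p_0$, then $X_4=O(\sigma_3^2\chi^5)$.
\item Uniformly in $0<\alpha\le1$, we have $X_{2+\alpha}=O(\sigma_{2+\alpha}\chi^{2+\alpha})$.
\end{enumerate}
\end{lemma}

\begin{proof}
The upper bound in (a) follows from \eqref{e:tree} and Lemma \ref{l:main}. For the lower bound, Lemma \ref{l:bessel} with $g(y)=y$ and Lemma \ref{l:J} give $X_3\ge(1-O(\xi))\chi^3\ip{pA\ph}{\ph^2}$.

For (b), \eqref{e:tree} and Lemma \ref{l:main} give $X_4=O(\chi^4(t^2\sigma_4+\chi\sigma_3^2))$. Since $\chi\sigma_3\ge\delta\sqrt b$, it follows from \eqref{e:phi} that $t^2\sigma_4\le t^2\|\ph\|_\infty\sigma_3\le\chi\sigma_3^2$.

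For (c), consider the Doob martingale of $Y_x$ along the exploration of $K_x$. When $uv$ is queried from $u$, opening it can add at most the component of $v$ among the undiscovered vertices, and no edge between these has been queried. So the increment has absolute value at most $|\omega_{uv}-p|F(v)$. Let $r=1+\alpha$. By the von Bahr--Esseen inequality \cite{BE}, the $r$-th absolute moment of a sum of martingale differences is at most twice the sum of their $r$-th absolute moments. Hence
\[
\E|Y_x-F(x)|^r\le4p\sum_{u,v}T(x,u)A(u,v)F(v)^r.
\]
Therefore $X_{2+\alpha}=\sum_x\ph(x)\E Y_x^r=O(\ip{\ph+pAF}{F^r})=O(\sigma_{2+\alpha}\chi^{2+\alpha})$.
\end{proof}

The next lemma bounds a truncated version of $\chi$. It serves two purposes: below the window it shows that light components contribute little to $\chi$, and above the window it bounds $W_1$. The idea is that, once truncation removes a constant fraction of $\chi$, a differential inequality in the spirit of \cite{BA} delays the blow-up of the truncated quantity until after that of $\chi$. For $\nu>0$ let
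\[
\pi(\nu)=\sum_{v\colon\ph(v)\ge\nu}\ph(v)^2.
\]

\begin{lemma}\label{l:light}
Let $0<\chi_1\le\delta/b$ and $h,\nu>0$ satisfy $\pi(\nu)\min\{1,h\chi_1\nu\}\ge t^2/\chi_1$. Then, for all $p\le(1+c/\chi_1)p_0$,
\[
\E\sum_K\min\big\{\ph(K)^2,\ph(K)/h\big\}=O(\chi_1).
\]
\end{lemma}

\begin{proof}
Let $g(y)=(1-e^{-hy})/h$, let $f(y)=2\int_0^yg$, and let $\ell(y)=\min\{1,hy\}$. Then
\[
f(y)=\Theta(\min\{y^2,y/h\}),\qquad y^2-f(y)=\Theta(y^2\ell(y)),\qquad yg(y)\le f(y),
\]
and $f(y+y')-f(y)-f(y')=2g(y)g(y')$. Set $\Psi(p)=\E\sum_Kf(\ph(K))$, which is increasing in $p$. Since $\pi\coloneqq\pi(\nu)\le1$, we have $\chi_1\ge t^2$. So there is $p_1\in\mathcal I_0$ with $\chi(p_1)=\chi_1$.

We first work at $p=p_1$. Write $\Psi=(1-\beta)\chi$, so that $\E\sum_K\ph(K)^2\ell(\ph(K))=O(\beta\chi)$. We claim that $\beta=\Omega(1)$. Note that
\[
g(y+y')-g(y)=e^{-hy}g(y')\ge y'(1-\ell(y)-\ell(y')).
\]
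Setting $r(v)=\E[Y_v\ell(Y_v)]$, we obtain from Lemma \ref{l:J} and \eqref{e:neg} that, for every edge $uv$,
\[
J_g(u,v)\ge(1-O(\xi))\chi^2\ph(u)\ph(v)-r(u)F(v)-F(u)r(v).
\]
Let $U=\{v\colon\ph(v)\ge\nu\}$, and let $\sum^*$ denote the sum over ordered edges $(u,v)$ with $v\in U$. Then
\[
p\sum\nolimits^*J_g(u,v)\ge(1-O(\xi))\chi^2\pi-O(\chi)\ip{\vartheta}{r},\qquad\text{where }\vartheta=(I+pA)(\ph\one_U).
\]
We have $\|\vartheta\|_2^2=O(\pi)$ and $\ip\vartheta\ph=O(\pi)$. By Lemma \ref{l:main} and the assumption $\pi\ge t^2/\chi$,
\[
\E\sum_K\vartheta(K)^2=\ip{\vartheta}{T\vartheta}=O(t^2\pi+\chi\pi^2)=O(\chi\pi^2).
\]
By Cauchy--Schwarz, $\ip\vartheta r=\E\sum_K\vartheta(K)\ph(K)\ell(\ph(K))=O(\sqrt\beta\chi\pi)$. So if $\beta$ is below a small enough constant, then $p\sum^*J_g\ge\chi^2\pi/2$. Also $p\sum^*F(u)=O(\chi\ph(U))=O(\chi\pi/\nu)$. Lemma \ref{l:bessel} and Cauchy--Schwarz now give
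\[
\E\sum_K\ph(K)g(\ph(K))^2\ge\frac{\big(p\sum^*J_g(u,v)\big)^2}{p\sum^*F(u)}=\Omega(\chi^3\pi\nu)=\Omega(t^2\chi/h).
\]
But $g(y)^2\le y/h$, so the left side is at most $\chi/h$. This contradiction proves the claim.

Now let $p_1\le p\le(1+1/\chi_1)p_0$. Since $\chi_1\ge t^2$, Lemma \ref{l:main} applied at $p_0$ shows that $\theta\le1+O(\xi)$. Let $m(v)=\E g(Y_v)$. Then $hm(v)$ is the probability in Lemma \ref{l:upper} for $g_0=1-e^{-h\ph}\le h\ph$, and $\ip\ph m\le\Psi$. Hence $m\le(1+O(\xi))\bar\Psi\ph$, where $\bar\Psi=\Psi+\eta^{-1}$. By \eqref{e:russo} and \eqref{e:neg},
\[
\bar\Psi'\le\frac{\ip m{Am}}{1-p}\le(1+O(\xi))\lambda\bar\Psi^2,\qquad\text{so}\qquad\frac1{\bar\Psi(p)}\ge\frac1{\bar\Psi(p_1)}-(1+O(\xi))\lambda(p-p_1).
\]
By the claim, and as $\eta^{-1}=o(\chi_1)$, we have $1/\bar\Psi(p_1)\ge(1+3c)/\chi_1$ for some constant $c\in(0,1)$. Integrating the formula for $\chi'$ in Lemma \ref{l:J} gives $\lambda(p_0-p_1)\le(1+O(\xi))/\chi_1$. Thus at $p=(1+c/\chi_1)p_0$ we have $1/\bar\Psi(p)\ge c/\chi_1$, as required.
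\end{proof}

Finally, we estimate the numbers of edges between components. The lemma below shows that, for sufficiently heavy components, $e(K,K')$ is close to $\lambda\ph(K)\ph(K')$ in mean square. An estimate of this type for transitive graphs is a key step in \cite{BBN}.

\begin{lemma}\label{l:edges}
Let $p\in\mathcal I_0$ and $0<\Lambda\le\Lambda'\le\infty$. Let $\cK$ be the family of components with weight in $[\Lambda,\Lambda']$, and suppose that $\E\sum_{K\notin\cK}\ph(K)^2=O(\xi\chi)$. Then, summing over ordered pairs of distinct $K,K'\in\cK$,
\begin{align}
\E\sum e(K,K')\ph(K)\ph(K')&=(1+O(\xi))\lambda\chi^2,\label{e:e1}\\
\E\sum e(K,K')^2&\le(1+O(\xi))\lambda^2\chi^2+t^{O(1)}\big(\chi+\chi^2\Lambda^{-2}\big).\label{e:e2}
\end{align}
\end{lemma}

\begin{proof}
By Lemma \ref{l:J}, \eqref{e:e1} holds for the sum over all pairs of distinct components. By \eqref{e:neg}, the pairs with $K\notin\cK$ contribute at most $\sum_u\E[Y_u\one_{K_u\notin\cK}](AF)(u)=O(\xi\lambda\chi^2)$, and likewise for $K'$.

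For symmetric non-negative matrices, let
\[
[M,M']=\tr(AMAM')=\sum_{u,v,u',v'}A(u,v)A(u',v')M(u,u')M'(v,v').
\]
This form is symmetric, bilinear and monotone. Let $T'(u,v)=\PP[u\con v,\ Y_u\ge\Lambda]$. By \eqref{e:neg}, the left side of \eqref{e:e2} is at most $[T',T']$. By Lemma \ref{l:main}, $T'\le S'+(1+O(\xi))\chi\pp$, where $S'=\min\{S,T'\}$. Since $[\pp,\pp]\le\lambda^2$ and $[\pp,S]\le\lambda^2\|S\|$,
\[
[T',T']\le(1+O(\xi))\lambda^2\chi^2+t^{O(1)}\chi+[S',S'].
\]
Let $\Phi$ be the diagonal matrix with entries $\ph(v)$. Markov's inequality and \eqref{e:tree} give $T'\le O(\chi/\Lambda)\,T\Phi T$. Expanding as in Lemma \ref{l:main}, we get $S'\le V+y\pp$, where
\[
V=\min\big\{S,\ O(\chi/\Lambda)S\Phi S\big\},\qquad y=O(\chi/\Lambda)\big(t^2\chi\|\ph\|_\infty+\chi^2\sigma_3\big)=O(t^2\chi^{3/2}/\Lambda).
\]
The last step uses $b\chi\le1$. As $S',V\le S$, we have $[S',S']\le[V,V]+2y[\pp,S]$. Furthermore,
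\[
[S\Phi S,S\Phi S]=\sum_{x,x'}\ph(x)\ph(x')(SAS)(x,x')^2\le\|SAS\|\ip{\ph}{SAS\ph}\le t^{O(1)}.
\]
Hence $[S',S']\le t^{O(1)}(\chi^2\Lambda^{-2}+\chi^{3/2}\Lambda^{-1})$, and \eqref{e:e2} follows from the AM--GM inequality.
\end{proof}

\section{The critical window}\label{s:window}

We will pass from $p_0$ into the window by sprinkling. Lemma \ref{l:edges} controls the rates at which components merge only in the Frobenius norm, so we first show that this is enough. We use the notation of Theorem \ref{t:aldous}.

\begin{lemma}\label{l:compare}
Suppose that $x$, $q$ and $M$ vary so that $\|\bW(M^\times)\|_2$ is tight and
\[
\big(1+(q+q^2)\|x\|_2^2\big)\|M-M^\times\|_F\to0.
\]
Then there is a coupling under which $\|\bW(M)-\bW(M^\times)\|_2\to0$ in probability.
\end{lemma}

\begin{proof}
Let $M_0=\min\{M,M^\times\}$ and $E=|M-M^\times|$. Both graphs can be obtained from $\Gamma_0=\Gamma(M_0)$ by adding each edge $ij$ independently with probability at most $E(i,j)$. Let $Z_0=\|\bW(M_0)\|_2^2$, which is tight. For distinct components $P,P'$ of $\Gamma_0$ let $\tilde E(P,P')=\sum_{i\in P,j\in P'}E(i,j)$, and let $\tilde E(P,P)=0$. Then
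\[
\|\tilde E\|_F^2=\sum_{i,j,k,l}E(i,j)E(k,l)\one\{i\con k,\ j\con l,\ i\ncon j\text{ in }\Gamma_0\}.
\]
Fix $L\ge1$ and indices with $\{i,k\}\cap\{j,l\}=\varnothing$, and expose $\Gamma_0-\{i,j,k,l\}$. If $Z_0\le L$, then the squared masses of its components sum to at most $L$. The event in the sum requires that $i$ and $k$ are equal, or adjacent, or both adjacent to one of these components. This has conditional probability at most
\[
\Upsilon(i,k)\coloneqq\one_{i=k}+(q+q^2L)x_ix_k.
\]
The same holds for $j$ and $l$, and the two conditions involve disjoint sets of edges. Hence
\[
\E\big[\|\tilde E\|_F^2\one_{Z_0\le L}\big]\le\tr(E\Upsilon E\Upsilon)\le\|\Upsilon\|^2\|E\|_F^2\to0.
\]
As $L$ is arbitrary, $\|\tilde E\|\to0$ in probability. Given $\Gamma_0$, a union bound over paths of components shows that adding the further edges increases the sum of squared masses by at most $Z_0\sum_{n\ge1}\|\tilde E\|^n$ in expectation. By \eqref{e:merge}, the distances from $\bW(M)$ and $\bW(M^\times)$ to $\bW(M_0)$ both tend to zero in probability.
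\end{proof}

\subsection{Proof of Theorem \ref{t:window}}

For $q\ge0$ define $p(q)$ by $1-p(q)=(1-p_0)e^{-qb/\lambda}$, and set
\[
p_c\coloneqq p(1/\delta)=(1+O(b/\delta))p_0.
\]
By Lemma \ref{l:main} we have $\theta(p_0)=1+O(\xi)$. So $p_c=(1+O(\xi\eta))/\mu$, as claimed. Since $\lambda p_c=1+o(1)$, we have $(1+\kappa b)p_c=p(q)$ for some $q=1/\delta+\kappa+o(1)$. Fix this $q$.

Expose $G_{p_0}$ and give each of its components $K$ the mass $x_K=\sqrt b\,\ph(K)$. Call $K$ \emph{heavy} if $x_K\ge t^{-5}$, and \emph{light} otherwise. Let $x$ be the sequence of masses of the heavy components.

\medskip\noindent\emph{Step 1: the masses.}
The values of $\ph$ lie in $O(t)$ dyadic intervals. So there is $\nu\le\|\ph\|_\infty$ with $\nu\pi(\nu)=\Omega(\sigma_3/t)$, and then $\pi(\nu)\ge e^{ct}b$ by \eqref{e:phi}. Thus Lemma \ref{l:light} applies with $\chi_1=\xi\delta/b$ and $h=t^5\sqrt b$, and gives
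\begin{equation}\label{e:dust}
\E\sum_{K\text{ light}}x_K^2=O(\xi\delta)=O(\delta^4).
\end{equation}
Summing over all components, the choice of $p_0$ and Lemma \ref{l:moments} give
\[
\E\sum x_K^2=\delta,\qquad\E\sum x_K^3=(1+o(1))\delta^3,\qquad\E\sum x_K^4=O(\delta^5).
\]
By \eqref{e:var}, the variance of $\sum x_K^2$ is $O(\delta^5)$. By Markov's inequality, \textbf{whp} $\max x_K\le\delta^{9/8}$. On this event $\sum x_K^3$ equals $\sum x_K\min\{x_K,\delta^{9/8}\}^2$. The latter sum has mean $(1+o(1))\delta^3-O(\delta^{5-9/8})$, and variance $O(\delta^{5+9/4})$ by \eqref{e:var}. Discarding the light components by \eqref{e:dust}, we conclude that \textbf{whp}
\[
\|x\|_2^2=\delta+o(\delta^2),\qquad\|x\|_3^3=(1+o(1))\delta^3,\qquad\|x\|_\infty=o(\delta).
\]
Theorem \ref{t:aldous}, applied conditionally on $G_{p_0}$, shows that $\bW(M^\times)\to\zeta(\kappa)$ in distribution.

\medskip\noindent\emph{Step 2: sprinkling between heavy components.}
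We obtain $G_{p(q)}$ from $G_{p_0}$ by adding each edge with probability $1-e^{-qb/\lambda}$. The graph which this induces on the heavy components is $\Gamma(M_q)$, where $M_q(K,K')=qb\,e(K,K')/\lambda$. By \eqref{e:dust}, Lemma \ref{l:edges} applies at $p_0$ with $\Lambda=t^{-5}b^{-1/2}$ and $\Lambda'=\infty$. Both $\Lambda$ and $\chi=\delta/b$ are exponentially large, so the last term of \eqref{e:e2} is negligible. Expanding the square and using \eqref{e:e1}, \eqref{e:e2} and \eqref{e:var}, we get
\[
\E\|M_q-M^\times\|_F^2=\Big(\frac{qb}{\lambda}\Big)^2\E\sum_{K\ne K'\text{ heavy}}\big(e(K,K')-\lambda\ph(K)\ph(K')\big)^2=O(\xi q^2b^2\chi^2)=O(\delta^3).
\]
Since \textbf{whp} $(q+q^2)\|x\|_2^2=O(1/\delta)$, Lemma \ref{l:compare} shows that $\bW(M_q)\to\zeta(\kappa)$ in distribution.

\medskip\noindent\emph{Step 3: the light components.}
Let $L=\E\|\zeta(\kappa)\|_2^2+1$. For $0\le q'\le q$, let $Z_{q'}$ be $b$ times the sum of the squared weights of the components of $G_{p(q')}$. Thus $\E Z_{q'}=b\chi(p(q'))$. We claim that
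\begin{equation}\label{e:claim}
\text{if }\E Z_{q'}\le L,\quad\text{then}\quad\E\big[Z_{q'}-\|\bW(M_{q'})\|_2^2\big]=O(\delta^2).
\end{equation}
The difference is the sum of $b\ph(y)\ph(y')$ over the pairs $y,y'$ which are connected in $G_{p(q')}$, but not through heavy components alone. For such a pair, a shortest chain of components of $G_{p_0}$ from $y$ to $y'$ contains a light component $K$. So $y$ and $y'$ are connected to $K$ disjointly, where a vertex of $K$ needs no edges.

Condition on $K$ being a component of $G_{p_0}$. In $G_{p(q')}$, the edges leaving $K$ are then open with probability at most $qb/\lambda$, and the edges not meeting $K$ with probability $p(q')$, all independently. By the BK inequality, the pairs connected to $K$ disjointly contribute in expectation at most
\[
b\Big(\ph(K)+\frac{qb}{\lambda}\sum_{u\in K}(AF)(u)\Big)^2=O(\delta^{-2})x_K^2.
\]
Here $F$ is taken at $p(q')\in\mathcal I$, so that $F\le2L\ph/b$ by Lemma \ref{l:main}. Now \eqref{e:claim} follows from \eqref{e:dust}.

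It remains to check that $\E Z_q\le L$ for large $t$. Suppose that this fails along a subsequence. Since $\E Z_0=\delta$, we can choose $q'\le q$ with $\E Z_{q'}=L$. By \eqref{e:var} and Lemma \ref{l:moments}(b), $\Var Z_{q'}=O(1)$, so the variables $Z_{q'}$ are uniformly integrable. By \eqref{e:claim} and monotonicity, $Z_{q'}$ is at most $\|\bW(M_q)\|_2^2$ plus a term tending to zero in probability. Step 2 then gives $L\le\E\|\zeta(\kappa)\|_2^2$, a contradiction.

Hence \eqref{e:claim} applies with $q'=q$. By \eqref{e:merge}, the $\ell^2$-distance between $\sqrt b\,(W_1,W_2,\ldots)$ and $\bW(M_q)$ tends to zero in probability, and the theorem follows from Step 2.\qed

\subsection{Proof of Theorem \ref{t:orders}}

We have just seen that $p=(1+\kappa b)p_c$ lies in $\mathcal I$ and satisfies $\chi=O(1/b)$. By Lemma \ref{l:main},
\begin{align*}
\E\sum_K\big(|K|-\|\ph\|_1\ph(K)\big)^2&=\ip{\one}{T\one}-2\|\ph\|_1\ip{\one}{F}+\|\ph\|_1^2\chi\\
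&\le\|S\|\cdot|G|+O\big(\xi\chi\|\ph\|_1^2\big)=O\big(t^{3/2}|G|+\xi N^2\big)=o(N^2).
\end{align*}
So the vectors $(|K|/N)_K$ and $(\|\ph\|_3\ph(K))_K$ are at $\ell^2$-distance tending to zero in probability. Sorting two vectors does not increase their distance, so the theorem follows from Theorem \ref{t:window}.\qed

\section{Above the critical window}\label{s:super}

The upper bound in Theorem \ref{t:growth} comes from Lemma \ref{l:light}. The lower bound needs a new argument. Far from the window, typical subcritical components are too light for $e(K,K')$ to be concentrated. Instead we show that the graph of adjacencies between them has few cycles of some fixed length. After sprinkling, most of its edges lie inside components, and if these components were all small then supersaturation would produce too many cycles.

We first record some properties of $a(\eps)$ for $b\le\eps\le e^{-\gamma t/2}$. Since $\|\ph\|_{2+\alpha}\ge\|\ph\|_3$, we have $a(b)=b^{-1/2}$. In particular $a(\eps)\ge\eps^{-1/2}>1$. By \eqref{e:phi}, $\sigma_{2+\alpha}\ge e^{-O(\alpha t)}$. So the supremum defining $a(\eps)$ is attained at some $\alpha\ge c$, and in this range
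\begin{equation}\label{e:reg}
a(\eps)\le a(\eps')\le(\eps'/\eps)^{1/c}a(\eps)\qquad\text{whenever }\eps\le\eps'.
\end{equation}

\begin{lemma}\label{l:trunc}
Let $b\le\eps\le e^{-\gamma t}$ and $h=e^{t^{3/4}}\eps a(\eps)$. Then, for all $p\le(1+\eps)p_c$,
\[
\E\sum_K\min\big\{\ph(K)^2,\ph(K)/h\big\}=O\big(t^{-2}\eps^{-1}\big).
\]
\end{lemma}

\begin{proof}
Let $\eps'=e^{3t^{2/3}}\eps$ and $a'=a(\eps')$, and let $\alpha$ attain the supremum, so that $\sigma_{2+\alpha}=\eps'(a')^{-\alpha}$. Choose a vertex $v$ with probability $\ph(v)^{2+\alpha}/\sigma_{2+\alpha}$. Then $\log\ph(v)$ is a sum of $t$ independent bounded variables, with mean $m=\frac{\mathrm d}{\mathrm d\alpha}\log\sigma_{2+\alpha}$. With probability at least $\frac12$ it is within $t^{2/3}$ of $m$. For $\nu=e^{m-t^{2/3}}$ this gives
\[
\pi(\nu)\ge\tfrac12\sigma_{2+\alpha}e^{-\alpha m-t^{2/3}}=\tfrac12\eps'(a'e^m)^{-\alpha}e^{-t^{2/3}}.
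\]
The derivative of $\alpha^{-1}\log(\eps'/\sigma_{2+\alpha})$ at the maximiser is $-\alpha^{-1}\log(a'e^m)$. So $a'e^m\le1$, with equality unless $\alpha=1$. In both cases,
\[
\pi(\nu)\min\{1,a'\nu\}\ge\tfrac12\eps'e^{-2t^{2/3}}\ge t^4\eps.
\]
Set $\chi_1=t^{-2}\eps^{-1}$. Then $h\chi_1\ge a'$ by \eqref{e:reg}, and $(1+\eps)p_c\le(1+c/\chi_1)p_0$. The claim follows from Lemma \ref{l:light}.
\end{proof}

\subsection{Proof of Theorem \ref{t:growth}}

By Lemma \ref{l:trunc} and Markov's inequality, \textbf{whp} $\min\{W_1^2,W_1/h\}\le1/\eps$. As $\eps^{-1/2}\le a(\eps)$, this gives $W_1\le e^{t^{3/4}}a(\eps)$.

For the lower bound, fix a small constant $\beta>0$ and let $\rho=e^{\beta t}$. It suffices to prove that \textbf{whp} $W_1\ge\rho^{-O(1)}a(\eps)$, where the implicit constant does not depend on $\beta$. If $\eps\le\rho^3b$, this follows from Theorem \ref{t:window}, monotonicity in $p$, and \eqref{e:reg}. So assume that $\eps\ge\rho^3b$. We write $y\lesssim y'$ if $y\le e^{o(t)}y'$.

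Let $\eps_1=\eps/\rho^2$, and choose $p_1\in\mathcal I_0$ with $\chi\coloneqq\chi(p_1)=1/\eps_1$. Set
\[
a_1=a(\eps_1),\qquad\Lambda=\chi/a_1,\qquad n=\chi/\Lambda^2=\eps_1a_1^2\ge1.
\]
Let $\cK$ be the family of components of $G_{p_1}$ with weight between $e^{-t^{3/4}}\Lambda$ and $e^{t^{3/4}}\Lambda$. By Lemma \ref{l:trunc} applied with $\eps_1$, the lighter components contribute $O(\chi/t^2)$ to $\chi$. Let $\alpha\ge c$ attain the supremum in $a(\eps_1)$. By Lemma \ref{l:moments}(c), the heavier components contribute at most
\[
\big(e^{t^{3/4}}\Lambda\big)^{-\alpha}X_{2+\alpha}=O\big(e^{-\alpha t^{3/4}}a_1^\alpha\sigma_{2+\alpha}\chi^2\big)=O\big(e^{-\alpha t^{3/4}}\chi\big).
\]
So Lemma \ref{l:edges} applies. Summing over distinct $K,K'\in\cK$, we have
\begin{equation}\label{e:counts}
\E|\cK|\lesssim n,\qquad\E\sum e(K,K')\gtrsim\chi n,\qquad\E\sum e(K,K')^2\lesssim(1+\Lambda^2)\chi n.
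\end{equation}

We may couple $G_p$ so that it contains $G_{p_1}\cup G_s$, where $s=\eps p_c$ and $G_s$ is independent of $G_{p_1}$. The edges of $G_s$ between members of $\cK$ partition $\cK$ into connected \emph{classes}. By Lemma \ref{l:kkt}, the pairs in different classes contribute at most $2\E|\cK|/s\lesssim\chi n/\rho^2$ to $\E\sum e(K,K')$. So the middle bound of \eqref{e:counts} still holds for the pairs in the same class.

To pass to a simple graph, mark each edge of $G$ with probability $r=\rho/\chi$, independently of everything else. Let $\Gamma$ be the graph on $\cK$ in which $K,K'$ are adjacent if they lie in the same class and are joined by a marked edge. Among $e$ edges, one is marked with probability at least $re-r^2e^2$. Since $a_1\ge\eps_1/\sigma_3$ and $\eps_1\ge\rho b$,
\[
r(1+\Lambda^2)\le\rho\eps_1+\rho(b/\eps_1)^3\le2/\rho.
\]
It follows from \eqref{e:counts} that $\E e(\Gamma)\gtrsim r\chi n=\rho n$.

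Fix an even constant $k\ge4$ with $|G|^{2/k}\le\sqrt\rho$, and let $Y$ be the number of cycles of length $k$ in $\Gamma$. Such a cycle uses $k$ marked edges, linked by connections in $k$ distinct components of $G_{p_1}$. By the BK inequality and Lemma \ref{l:main},
\[
\E Y\le r^k\tr\big((AT)^k\big)\le r^k\tr\big((AS+2\chi A\pp)^k\big)\le r^k\big(|G|(\lambda t^2)^k+(4\lambda\chi)^k\big)\lesssim\rho^k.
\]
Here we bounded each term containing a factor of rank one by the product of the operator norms, and used $|G|\le\chi^k$.

Suppose that the class $P$ has $n_P$ members and contains $Y_P$ of the cycles. Theorem \ref{t:cycles}, applied to each class, gives
\[
e(\Gamma)\lesssim\sqrt\rho\,|\cK|+\sum_Pn_PY_P^{1/k}.
\]
The expectation of the first term is negligible compared with $\E e(\Gamma)$. Let $u=1/(k-1)$. By H\"older's inequality,
\[
\rho n\lesssim\Big(\E\sum_Pn_P^{1+u}\Big)^{1/(1+u)}(\E Y)^{1/k},\qquad\text{and so}\qquad\E\sum_Pn_P^{1+u}\gtrsim n^{1+u}.
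\]
Each class lies in one component of $G_p$, so $n_P\lesssim W_1/\Lambda$. With $w_*$ as in \eqref{e:tight}, applied with $y=t^2$,
\[
\E\sum_Pn_P^{1+u}\lesssim n\,(w_*/\Lambda)^u+|G|^2e^{-t^2/9}.
\]
The last term is negligible, so $w_*\gtrsim\Lambda n=a_1$. By \eqref{e:tight} and \eqref{e:reg}, \textbf{whp} $W_1\ge w_*/t\ge\rho^{-O(1)}a(\eps)$.\qed

\section{Discussion}\label{s:disc}

Table \ref{tab} summarises the results for the powers of a fixed connected graph $H$. In a regular product, the critical point coincides asymptotically with the threshold for a component of linear order. In an irregular product the two separate. The critical window keeps the Erd\H{o}s--R\'enyi scaling limit, but its exponents depend on $H$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|c|}
\hline
 & $H$ regular & $H$ irregular & Theorem\\
\hline
critical point & $\sim1/d$ & $\sim1/\lambda$ & \ref{t:window}\\
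relative width of the window & $|G|^{-1/3}$ & $\|\ph\|_3^2$ & \ref{t:window}\\
critical order & $|G|^{2/3}$ & $N$, if $|G|=o(N^2)$ & \ref{t:orders}\\
growth exponent of $W_1$ & $1$ & every value in $[1,\infty)$ & \ref{t:growth}\\
threshold for linear order & $\sim1/d$ & $\sim1/d$ & \ref{t:known}\\
\hline
\end{tabular}
\caption{The phase transition in the powers of $H$.}\label{tab}
\end{table}

The condition in Theorem \ref{t:orders} fails when the Perron vector of $H$ is strongly localised, for instance when $H$ is $K_4$ with a long pendant path. Theorem \ref{t:window} still describes the heaviest components, but we have not determined their orders.

\begin{question}
If $|G|\ge N^2$, what are the orders of the heaviest components in the critical window, and when are these also the largest components?
\end{question}

Theorem \ref{t:growth} determines $W_1$ only up to a subexponential factor, and says nothing about $W_2$. For the hypercube, a law of large numbers and the uniqueness of the giant are known throughout the barely supercritical regime \cite{HN}.

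\begin{question}
Let $p=(1+\eps)p_c$ with $\eps=\omega(b)$ and $\eps=o(1)$. Is it true that \textbf{whp} $W_1=(1+o(1))\E W_1$ and $W_2=o(W_1)$?
\end{question}

It would also be interesting to prove convergence of the critical components as metric spaces, as in \cite{BBN}. Finally, the proof of Theorem \ref{t:window} uses the product structure only through the estimates on $\ph$ and on walks in Section \ref{s:two}. It may therefore apply to other irregular high-dimensional graphs.

\end{document}
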